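\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\BF}{\mathbf{F}}
\DeclareMathOperator{\diam}{diam}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}

\begin{document}
\title[A short proof of Yamashita's theorem]
{A short proof of Yamashita's theorem on Hilbert manifolds of continuous mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a noncompact separable metrizable space, and let $Y$ be a complete
separable ANRU whose path-components have diameters bounded away from zero.
Yamashita proved that $C(X,Y)$, with the uniform topology, is a manifold
modeled on the Hilbert space of weight $2^{\aleph_0}$. We give a short proof.
A single $\sigma$-discrete cover of $C(X,Y)$ yields a formula for
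$2^{\aleph_0}$ self-maps that are close to the identity and have a discrete
family of images.
\end{abstract}
\maketitle

\section{Introduction}

A space of mappings into a nonlinear target seldom comes with charts, but it
may still be locally homeomorphic to a Hilbert space. The usual way to prove
this is Toru\'{n}czyk's characterization \cite{Tor1,Tor2}, which recognizes
such spaces among complete ANR's by a general position property. For example,
a theorem of Sakai~\cite{Sakai} implies that $C(X,Y)$ is an $\ell^2$-manifold
when $X$ is an infinite compactum and $Y$ is a complete separable ANR without
isolated points.

For noncompact $X$, the uniform topology depends on the metric of $Y$, and
uncountably many maps must be put in general position at once.
Yamashita~\cite{Yam} settled this case for targets that are ANRU's, that is,
absolute neighborhood retracts in the uniform sense (\S\ref{ANRU}).

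\begin{Th}[Yamashita]\label{main}
Suppose that $X$ is a noncompact separable metrizable space, that $(Y,d)$ is a
complete separable ANRU, and that for some $c>0$ all path-components of $Y$
have diameter at least $c$. Then $C(X,Y)$, with the uniform topology, is an
$\ell^2(2^{\aleph_0})$-manifold.
\end{Th}

The only earlier proof that we know is the one in \cite[\S3]{Yam}. It perturbs
maps defined on polyhedra. For this it needs a fine triangulation and its
second barycentric subdivision, two nested sequences of nets in $Y$ built by
induction, and an equicontinuity estimate that feeds into an extension lemma.

We prove Theorem~\ref{main} in \S\ref{proof} without these tools, by means of
two changes. First, we perturb the identity of $C(X,Y)$, using one cover of
this space given by Stone's theorem. The cover takes the place of the
subdivisions, and the perturbation becomes a locally finite sum, so no
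equicontinuity argument is needed. Second, the size of the net used at a point
of $X$ is determined by the \emph{pair} of subfamilies of the cover that are to
be compared there. Nets of different sizes are then never compared, so they
need not be nested, and a few lines suffice to construct them.

Several ideas are retained from \cite{Yam}: the proof of the ANR property,
the plan of moving values near a closed discrete subset of $X$ and then
retracting, and above all the comparison of a row of one color with a column
of another. Self-maps with separated images, partitions of unity on the space
itself, and a Lipschitz gauge for an open cover are used for convex sets by
Banakh and Cauty~\cite{BC}; see also Dobrowolski and Toru\'{n}czyk~\cite{DT}.
No result of \cite{Yam}, \cite{BC} or \cite{DT} is used in our proof.

\section{Preliminaries}

\subsection{Basic terminology}
All \textit{maps} are continuous, $I=[0,1]$, and $\N=\{1,2,\ldots\}$. For a
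metric space $(Z,d)$, the uniform topology on $C(X,Z)$ is induced by the metric
\[
\rho(f,g)=\min\Bigl\{1,\ \sup_{x\in X}d(f(x),g(x))\Bigr\}.
\]
We put $\rho(f,\emptyset)=1$. For a Banach space $E$, we write $C_B(X,E)$ for
the Banach space of bounded maps with the supremum norm.

Two maps $\varphi,\psi$ into a space with an open cover $\CU$ are
\textit{$\CU$-close} if, for each point $p$ of their domain, some member of
$\CU$ contains $\varphi(p)$ and $\psi(p)$. An indexed family of sets is
\textit{discrete} if each point has a neighborhood meeting at most one of
them, and \textit{$\sigma$-discrete} if it is a countable union of discrete
families. We need the following form of paracompactness.

\begin{Th}[Stone \cite{Stone}; {\cite[Theorem 4.4.1]{Eng}}]\label{Stone}
Each open cover of a metrizable space has an open refinement that is both
locally finite and $\sigma$-discrete.
\end{Th}

\subsection{The ANRU property}\label{ANRU}
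A metric space $Y$ is an \textit{ANRU} if, whenever it is isometrically
embedded as a closed subset of a metric space, there is a uniformly continuous
retraction of the $\eta$-neighborhood of $Y$ onto $Y$ for some $\eta>0$. This
is the definition in \cite[\S2.2]{Yam}.

Until the end of \S\ref{proof}, let $X$, $Y$ and $c$ be as in
Theorem~\ref{main}, with $Y$ nonempty, and write $\BF=C(X,Y)$. Kuratowski's
embedding places $Y$ isometrically in a Banach space $E$, where it is closed
because it is complete. We fix $\eta>0$ and a uniformly continuous retraction
\[
r\colon\{z\in E\,;\,d(z,Y)<\eta\}\to Y.
\]

\subsection{Toru\'{n}czyk's characterization}
An \textit{$\ell^2(\tau)$-manifold} is a metrizable space locally homeomorphic
to the Hilbert space of weight $\tau$.

\begin{Th}[Toru\'{n}czyk {\cite[\S3]{Tor1}}, \cite{Tor2}]\label{Tor}
Let $M$ be a completely metrizable ANR of infinite weight $\tau$. Then $M$ is
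an $\ell^2(\tau)$-manifold provided that the following holds. For every open
cover $\CU$ of $M$ and every family of maps $\varphi_s\colon P_s\to M$
$(s\in S)$ of either of the two kinds below, there are maps $\psi_s$,
$\CU$-close to $\varphi_s$, such that $\{\psi_s(P_s)\}_{s\in S}$ is discrete.
\begin{itemize}
\item[(i)] $|S|=\tau$, and all $P_s$ equal $I^n$ for one $n\in\N$.
\item[(ii)] $S=\N$, and each $P_s$ is the polyhedron of a finite-dimensional
simplicial complex with at most $\tau$ vertices.
\end{itemize}
\end{Th}

The nature of the spaces $P_s$ will not matter, since we use only the next
consequence (compare \cite[Theorem 4.1]{BR}).

\begin{Cor}\label{criterion}
Let $\Gamma$ be a set of infinite cardinality $\tau$, and let $M$ be a nonempty
completely metrizable ANR of weight at most $\tau$. Suppose that for every open
cover $\CU$ of $M$ there are maps $g_\gamma\colon M\to M$ $(\gamma\in\Gamma)$,
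$\CU$-close to the identity, such that $\{g_\gamma(M)\}_{\gamma\in\Gamma}$ is
discrete. Then $M$ is an $\ell^2(\tau)$-manifold.
\end{Cor}

\begin{proof}
A discrete family of $\tau$ nonempty sets forces the weight to be $\tau$. In
Theorem~\ref{Tor}, regard $S$ as a subset of $\Gamma$ and take
$\psi_s=g_s\circ\varphi_s$.
\end{proof}

\subsection{Basic properties of the function space}
Consider the open subset
\[
\Omega=\Bigl\{h\in C(X,E)\,;\,\sup_{x\in X}d(h(x),Y)<\eta\Bigr\}
\]
of $C(X,E)$. Since $r$ is uniformly continuous, $h\mapsto r\circ h$ is a
continuous retraction of $\Omega$ onto $\BF$.

\begin{Lem}\label{basic}
The space $\BF$ is a complete ANR of weight at most $2^{\aleph_0}$.
\end{Lem}

\begin{proof}
Completeness is inherited from $Y$. The space $C(X,E)$ is the topological sum
of the cosets of $C_B(X,E)$. Banach spaces are ANR's, and so are topological
sums, open subsets and retracts of ANR's (see \cite{Hu}). Hence $\BF$ is an
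ANR. Finally, $|Y|\le 2^{\aleph_0}$, and a map on $X$ is determined by its
values on a countable dense set. Thus the metric space $\BF$ has at most
$2^{\aleph_0}$ points, which bounds its weight.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{Preliminary choices}
By the uniform continuity of $r$, we can choose positive numbers
$\varepsilon_1\ge\varepsilon_2\ge\cdots$ with $4\varepsilon_1<\min\{1,\eta,c\}$
such that
\begin{equation}\label{modulus}
\|r(z)-y\|\le 1/k\quad\text{whenever } y\in Y,\ z\in E,\
\|z-y\|\le 4\varepsilon_k .
\end{equation}

\begin{Lem}\label{colors}
For each $k\in\N$ there are sets $Y_k^0,Y_k^1\subset Y$ such that
$d(Y_k^0,Y_k^1)\ge\varepsilon_k$ and every point of $Y$ is at distance less
than $3\varepsilon_k$ from each of them.
\end{Lem}

\begin{proof}
Let $Y_k^0$ be a maximal subset of $Y$ with mutual distances at least
$2\varepsilon_k$, and let
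$Y_k^1=\{y\in Y\,;\,d(y,Y_k^0)\ge\varepsilon_k\}$. Given $y\in Y$, maximality
provides $b\in Y_k^0$ with $d(y,b)<2\varepsilon_k$. The path-component of $b$
is connected and has diameter greater than $2\varepsilon_k$, so it contains a
point $b'$ with $d(b,b')=\varepsilon_k$. The triangle inequality gives
$b'\in Y_k^1$ and $d(y,b')<3\varepsilon_k$.
\end{proof}

Being noncompact and metrizable, $X$ contains a sequence of distinct points
without accumulation points. Balls about these points, with sufficiently small
radii tending to $0$, are pairwise disjoint and form a locally finite family.
After reindexing, we obtain points $x_i$ and maps $\beta_i\colon X\to I$
$(i\in\N^3)$ such that $\beta_i(x_i)=1$ and the sets $\{\beta_i>0\}$ are
pairwise disjoint and form a locally finite family. For any bounded family
$(v_i)$ in $E$, the sum $\sum_i\beta_iv_i$ therefore belongs to $C_B(X,E)$,
has norm $\sup_i\|v_i\|$, and takes the value $v_i$ at $x_i$.

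\subsection{The discrete approximation}
Let $\Gamma=\{0,1\}^{\N}$. In view of Corollary~\ref{criterion} and
Lemma~\ref{basic}, Theorem~\ref{main} follows from the next statement.

\begin{Prop}\label{discrete}
For every open cover $\CU$ of $\BF$ there are maps
$g_\gamma\colon\BF\to\BF$ $(\gamma\in\Gamma)$, $\CU$-close to the identity,
such that $\{g_\gamma(\BF)\}_{\gamma\in\Gamma}$ is discrete in $\BF$.
\end{Prop}

For fixed $j$, picture the points $x_{(j,m_0,m_1)}$ as a matrix. If
$\gamma(j)=0$, then $g_\gamma(f)$ will send a whole row into the sets $Y_k^0$.
If $\gamma(j)=1$, it will send a whole column into the sets $Y_k^1$. We have no
control over which row or column this is, but every row meets every column.

\begin{proof}
Put $\alpha(f)=\frac12\sup_{U\in\CU}\rho(f,\BF\setminus U)$. Then $\alpha$ is
$1$-Lipschitz, $0<\alpha\le\frac12$, and the ball of radius $\alpha(f)$ about
$f$ lies in a member of $\CU$.

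\medskip\noindent
\textsf{Step 1. A cover of $\BF$.}
Say that a nonempty open set $V\subset\BF$ \textit{has rank $k\in\N$} if
\[
\diam V<\varepsilon_k\qquad\text{and}\qquad 1<k\alpha<2\ \text{ on }V.
\]
This property passes to nonempty open subsets. Each $f\in\BF$ has a
neighborhood of some rank, because the interval $(1/\alpha(f),2/\alpha(f))$
contains an integer. By Theorem~\ref{Stone}, $\BF$ has a locally finite
$\sigma$-discrete cover $\CV$ by sets that have a rank. Assign one rank to each
member, and split the discrete subfamilies according to rank. This partitions
$\CV$ into families $\CV_m$ $(m\in\N)$, possibly empty, where the members of
$\CV_m$ are pairwise disjoint and have a common rank $k_m$.

For each $V\in\CV$, pick $f_V\in V$ and put
\[
\lambda_V(f)=\frac{\rho(f,\BF\setminus V)}
{\max_{W\in\CV}\rho(f,\BF\setminus W)} .
\]
By local finiteness, $\lambda_V\colon\BF\to I$ is continuous. It vanishes
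outside $V$, and for each $f$ there is $V$ with $\lambda_V(f)=1$.

\medskip\noindent
\textsf{Step 2. The maps.}
For $i=(j,m_0,m_1)\in\N^3$, put $k(i)=\max\{k_{m_0},k_{m_1}\}$. Fix
$\gamma\in\Gamma$, and partition $\N^3$ into the sets
\[
J^\gamma_m=\{(j,m_0,m_1)\,;\,m_{\gamma(j)}=m\}\qquad(m\in\N).
\]
For $V\in\CV_m$ and $i=(j,m_0,m_1)\in J^\gamma_m$, use Lemma~\ref{colors} to
choose
\[
y^\gamma_{V,i}\in Y^{\gamma(j)}_{k(i)}\qquad\text{with}\qquad
d\bigl(y^\gamma_{V,i},f_V(x_i)\bigr)<3\varepsilon_{k(i)}\le3\varepsilon_{k_m}.
\]
Since $\diam V<\varepsilon_{k_m}<1$, the formula
\[
u^\gamma_V(f)=\sum_{i\in J^\gamma_m}\beta_i\cdot
\bigl(y^\gamma_{V,i}-f(x_i)\bigr)\qquad(f\in V)
\]
defines a $1$-Lipschitz map $V\to C_B(X,E)$ with
$\|u_V^\gamma(f)\|\le4\varepsilon_{k_m}$. As $u_V^\gamma$ is bounded,
$\lambda_Vu^\gamma_V$ extends continuously by zero to all of $\BF$. The locally
finite sum
\[
u^\gamma=\sum_{V\in\CV}\lambda_V\,u^\gamma_V\colon\BF\to C_B(X,E)
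\]
is therefore continuous.

The members of $\CV$ containing a given $f$ belong to different families
$\CV_m$, so their contributions to $u^\gamma(f)$ involve disjoint sets of
indices $i$. This has two consequences. First,
\begin{equation}\label{exact}
f(x_i)+u^\gamma(f)(x_i)=y^\gamma_{V,i}
\quad\text{if } V\in\CV_m,\ \lambda_V(f)=1,\ i\in J^\gamma_m.
\end{equation}
Second, $\|u^\gamma(f)\|\le4\varepsilon_k<\eta$, where $k$ is the least rank
assigned to a member of $\CV$ containing $f$. Hence $f+u^\gamma(f)\in\Omega$,
and
\[
g_\gamma(f)=r\circ\bigl(f+u^\gamma(f)\bigr)
\]
defines a map $g_\gamma\colon\BF\to\BF$. By \eqref{modulus} and the definition
of rank,
\begin{equation}\label{close}
\rho(g_\gamma(f),f)\le1/k<\alpha(f).
\end{equation}
Thus $g_\gamma$ is $\CU$-close to the identity.

\medskip\noindent
\textsf{Step 3. Discreteness.}
The open sets $O_K=\{h\in\BF\,;\,\alpha(h)>4/K\}$, $K\in\N$, cover $\BF$. It
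suffices to prove that
\begin{equation}\label{apart}
\rho(g_\gamma(f),g_{\gamma'}(f'))\ge\varepsilon_K
\quad\text{if }\gamma\ne\gamma'\text{ and }g_\gamma(f),g_{\gamma'}(f')\in O_K.
\end{equation}
Indeed, the intersection of $O_K$ with an open ball of radius
$\varepsilon_K/2$ then meets at most one of the sets $g_\gamma(\BF)$.

By symmetry, assume that $\gamma(j)=0$ and $\gamma'(j)=1$ for some $j$. Choose
$V\in\CV_{m_0}$ and $V'\in\CV_{m_1}$ with $\lambda_V(f)=\lambda_{V'}(f')=1$.
The index $i=(j,m_0,m_1)$ lies in both $J^\gamma_{m_0}$ and
$J^{\gamma'}_{m_1}$. Since $r$ fixes $Y$, equation \eqref{exact} gives
\[
g_\gamma(f)(x_i)\in Y^0_{k(i)}\qquad\text{and}\qquad
g_{\gamma'}(f')(x_i)\in Y^1_{k(i)} .
\]
Therefore $\rho(g_\gamma(f),g_{\gamma'}(f'))\ge\varepsilon_{k(i)}$. As $\alpha$
is $1$-Lipschitz, \eqref{close} yields
$4/K<\alpha(g_\gamma(f))<2\alpha(f)$, so that $k_{m_0}<2/\alpha(f)<K$.
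Likewise $k_{m_1}<K$. Hence $\varepsilon_{k(i)}\ge\varepsilon_K$, which proves
\eqref{apart}.
\end{proof}

The proof of Theorem~\ref{main} is complete.

\section{Generalization of the domain and the range}

Separability served only to bound the cardinality of $\BF$, and the other
hypotheses on $X$ served only to produce the functions $\beta_i$. The same
argument therefore gives more.

\begin{Th}\label{general}
Let $\kappa$ be an infinite cardinal. Suppose that a space $X$ has a dense
subset of cardinality at most $\kappa$ and a locally finite family of $\kappa$
pairwise disjoint nonempty cozero sets. Let $Y$ be a complete ANRU of weight at
most $2^\kappa$ whose path-components have diameters bounded away from zero.
Then $C(X,Y)$ is an $\ell^2(2^\kappa)$-manifold.
\end{Th}

\begin{proof}
We have $|Y|\le(2^\kappa)^{\aleph_0}=2^\kappa$, and hence
$|C(X,Y)|\le(2^\kappa)^\kappa=2^\kappa$. So Lemma~\ref{basic} holds with
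$2^\kappa$ in place of $2^{\aleph_0}$. The cozero sets supply points $x_i$ and
functions $\beta_i$ indexed by $i=(j,m_0,m_1)\in\kappa\times\N^2$. With this
index set and $\Gamma=\{0,1\}^\kappa$, the proof of
Proposition~\ref{discrete} is unchanged, and Corollary~\ref{criterion} applies.
\end{proof}

The hypotheses on $X$ hold for every metrizable space of weight $\kappa$ with a
closed discrete subset of cardinality $\kappa$. Since the bounded maps form an
open subset of $C(X,Y)$, Theorem~\ref{general} contains the metrizable case of
\cite[\S6]{Yam}, where the weight of $Y$ is required to be at most $\kappa$.

\end{document}
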